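\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Avg}{\mathop{\mathbb{E}}}
\newcommand{\inv}{\mathcal{I}}
\newcommand{\haar}{\mathsf{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Infinite sumsets along fractional powers and Hardy sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

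\begin{document}
\maketitle

\begin{abstract}
We prove that, for any non-integer $c>1$, every set of positive upper density contains $\{b_j+\fl{b_i^c}:i<j\}$ for some infinite sequence $b_1<b_2<\cdots$. Finitely many exponents can be handled with a single sequence. For integer exponents the statement is false even after a shift, and Ackelsberg asked whether sparseness alone accounts for such counterexamples. Our theorem shows that it does not. We also determine exactly which Hardy field functions, between linear and polynomial growth, satisfy the analogue of Erd\H{o}s's $B+B+t$ conjecture, both for upper density and for upper Banach density.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{History and previous results.}
Erd\H{o}s conjectured that every set $A\subset\N$ of positive density contains a sum $B+C$ of two infinite sets and, more strongly, a shift of $\{b_i+b_j:i<j\}$ for some infinite sequence $b_1<b_2<\cdots$. The first conjecture was proved by Moreira, Richter and Robertson \cite{MRR} and the second by Kra, Moreira, Richter and Robertson \cite{BBt}.

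In \cite[Section 3.3]{survey} the latter authors asked what happens when a polynomial is applied to the smaller summand. For a real-valued function $f$ and an infinite set $B=\{b_1<b_2<\cdots\}\subset\N$ write
\[
S_f(B)=\{b_j+\fl{f(b_i)}:i<j\}.
\]
We call $f$ \define{density regular} if every $A\subset\N$ of positive upper density contains $S_f(B)+t$ for some infinite $B\subset\N$ and some $t\in\Z$. We call $f$ \define{Banach regular} if this holds for every $A$ of positive upper Banach density.

Kousek \cite{Kousek} proved that $f(x)=\ell x$ is Banach regular for every $\ell\in\N$. In contrast, Ackelsberg \cite{Ack} constructed counterexamples for integer polynomials of degree at least two, and later showed that the polynomial statement does hold over $\Q$ \cite{AckQ}. Li and Su \cite{LiSu} completed the picture for ordered sums of integer polynomials: only the linear patterns survive.

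Ackelsberg's construction uses the algebraic structure of polynomials as well as the sparseness of their values. He asked whether counterexamples can be built without that structure. We state the problem as follows.

\begin{question}[{cf.\ \cite[Question 5.2]{Ack}}]\label{q:main}
Does every increasing function $f\colon\N\to\N$ whose image has zero density fail to be density regular?
\end{question}

To our knowledge, no function of superlinear growth was previously known to be density regular.

\paragraph{Main results.}
The answer to Question~\ref{q:main} is negative. Fractional powers are density regular, they need no shift, and any number of them can be used at once.

\begin{theorem}\label{thm:powers}
Let $c_1,\dots,c_k>1$ be distinct non-integers and let $A\subset\N$ have positive upper density.
\begin{enumerate}
\item[(i)] There are $b_1<b_2<\cdots$ in $\N$ such that $b_j+\fl{b_i^{c_\ell}}\in A$ for all $i<j$ and $1\le\ell\le k$.
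\item[(ii)] There are an integer $t\ge0$ and $b_1<b_2<\cdots$ in $\N$ such that
\[
\big\{b_j,\ b_j+\fl{b_i^{c_1}},\ \dots,\ b_j+\fl{b_i^{c_k}}\big\}\subset A-t\qquad\text{for all }i<j.
\]
\end{enumerate}
\end{theorem}

Part (ii) is an infinite form of the multiple recurrence theorem for distinct fractional powers (see \cite{Fra}). The shift in (ii) is necessary, as is shown by the set of even $n$ for which $\fl{n^{c_1}}$ is odd.

Our second result locates the boundary between Theorem~\ref{thm:powers} and the counterexamples. A \define{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. Any Hardy field can be enlarged to contain $\R[x]$, and we assume that ours do. Functions built from $x$, real constants, $\exp$ and $\log$ by field operations and composition lie in a Hardy field. We write $g\prec h$ when $g(x)/h(x)\to0$.

\begin{theorem}\label{thm:hardy}
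Let $f$ belong to a Hardy field and satisfy $\delta x\le f(x)\le x^{D}$ for some $\delta,D>0$ and all large $x$. Consider the following conditions, each of which asserts the existence of $c\in\R$ and $q\in\Z[x]$.
\begin{enumerate}
\item[(a)] $x+f(x)-cq(x)\prec x$, with $c\ne0$ and $\deg q\ge2$.
\item[(b)] $x\prec f(x)-cq(x)\prec x\log x$.
\item[(c)] $x^d\prec f(x)-cq(x)\prec x^{d+1}$ for some integer $d\ge1$.
\end{enumerate}
Then $f$ is density regular if and only if neither (a) nor (b) holds, and $f$ is Banach regular if and only if neither (a) nor (c) holds. In the regular cases one can take $B\subset A$ and $t\ge0$.
\end{theorem}

The case $f(x)=x$ is the theorem of \cite{BBt}. Here are some further examples.

\begin{center}
\begin{tabular}{l|c|c}
$f(x)$ & density regular & Banach regular\\ \hline
$\sqrt2\,x$,\quad $\sqrt2\,x^2$,\quad $x^2+\sqrt2\,x$ & yes & yes\\
$x^{3/2}$,\quad $x\log x$,\quad $x^2+x\log x$ & yes & no\\
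$x^2$,\quad $\sqrt2\,x^2-x$,\quad $x^2+\sqrt x$,\quad $x\log\log x$ & no & no
\end{tabular}
\end{center}

In particular $\fl{\sqrt2\,n^2}$ answers Question~\ref{q:main} for upper Banach density too.

\paragraph{Strategy of the proof.}
Write $A=\{n:T^na\in E\}$ for a point $a$ and a clopen set $E$ in a dynamical system. As with the Erd\H{o}s progressions of \cite{BBt}, it is enough to find a point $x$ such that, for every neighbourhood $U$ of $x$,
\begin{equation}\label{eq:strategy}
T^na\in U\quad\text{and}\quad T^{\fl{f(n)}+t}x\in E\qquad\text{for infinitely many }n.
\end{equation}
We split $1_E$ into a structured part and a weak mixing part, and remove the latter by averaging. This technique was introduced for sumsets in \cite{MRR} and put in ergodic form by Host \cite{Host}.

Two difficulties arise. First, we cannot make the usual passage to an ergodic measure. That step changes the intervals along which density is measured, and Theorem~\ref{thm:hardy} shows that the result for $x^{3/2}$ depends on those intervals. Our structured part therefore depends on both a group rotation $z\mapsto z+\theta$ and the invariant $\sigma$-algebra.

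Second, $A$ may encode the values of $f$, so that the condition $T^na\in U$ almost determines $\fl{f(n)}\theta$. We make no attempt to separate the two. We use only that the distribution of the sum $n\theta+\fl{f(n)}\theta$ is dominated by Haar measure on most short intervals. This makes a certain integral over a possibly singular joining depend continuously on a translation parameter. If \eqref{eq:strategy} fails for every $x$, that integral vanishes for almost every parameter, and hence at zero, where we know it to be positive.

\paragraph{Structure of the paper.}
Section~\ref{sec:reform} states a general criterion and translates it into dynamics. Section~\ref{sec:decomp} contains the decomposition of $1_E$, and Section~\ref{sec:proof} proves the criterion. Section~\ref{sec:hardy} verifies its hypotheses, which gives Theorem~\ref{thm:powers} and one direction of Theorem~\ref{thm:hardy}. The other direction is proved in Section~\ref{sec:counter}. We close with some questions in Section~\ref{sec:questions}.

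\section{Dynamical reformulation}\label{sec:reform}

Throughout, $\Phi=(\Phi_N)$ is a sequence of intervals in $\N$ whose lengths tend to infinity. We write $\Avg$ for an average over a finite set, $\Avg_{h\le H}$ for the average over $\{1,\dots,H\}$, and $e(y)=e^{2\pi iy}$, $y_+=\max\{y,0\}$, $\T=\R/\Z$. A \define{system} is an invertible probability measure preserving system, not necessarily ergodic. A function in its $L^2$ space is \define{weak mixing} if it is orthogonal to all eigenfunctions, including the invariant ones. Equivalently, its spectral measure has no atoms. A \define{rotation} is a pair $(Z,\theta)$, where $Z$ is a compact metrizable abelian group and $\theta\in Z$ generates a dense subgroup. Haar measure on $Z$ is denoted by $\haar$.

\begin{definition}
A tuple $(f_1,\dots,f_k)$ of maps $\N\to\Z$ is \define{dispersive} along $\Phi$ if
\[
\lim_{N\to\infty}\Avg_{n\in\Phi_N}\Big|\int h_0\prod_{\ell=1}^k h_\ell\circ S^{f_\ell(n)}\dd\nu\Big|=0
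\]
for every system $(Y,\nu,S)$ and all $h_0,\dots,h_k\in L^\infty(\nu)$ such that at least one of $h_1,\dots,h_k$ is weak mixing.
\end{definition}

\begin{definition}
A map $v\colon\N\to\R$ \define{oscillates locally} along $\Phi$ if
\[
\lim_{H\to\infty}\limsup_{N\to\infty}\Avg_{n\in\Phi_N}\Big|\Avg_{h\le H}e\big(v(n+h)\big)\Big|=0.
\]
A map $u\colon\N\to\Z$ is \define{locally spread} along $\Phi$ if there is $C>0$ such that
\[
\lim_{H\to\infty}\limsup_{N\to\infty}\Avg_{n\in\Phi_N}\Big(\Avg_{h\le H}\psi\big(u(n+h)\theta\big)-C\int\psi\dd\haar\Big)_+=0
\]
for every rotation $(Z,\theta)$ and every continuous $\psi\colon Z\to[0,\infty)$.
\end{definition}

All three properties pass to subsequences of $\Phi$. If $v$ oscillates locally then $\Avg_{n\in\Phi_N}e(v(n))\to0$. Approximating $\psi$ uniformly by linear combinations of characters shows that
\begin{equation}\label{eq:osc-spread}
\text{if $\alpha u$ oscillates locally for all $\alpha\in\R\setminus\Z$, then $u$ is locally spread.}
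\end{equation}

All our positive results come from the following criterion.

\begin{theorem}\label{thm:criterion}
Let $A\subset\N$ satisfy $\limsup_N|A\cap\Phi_N|/|\Phi_N|>0$, and let $(f_1,\dots,f_k)$ be dispersive along $\Phi$.
\begin{enumerate}
\item[(1)] Suppose that $k=1$ and that $n+f_1(n)$ is locally spread along $\Phi$. Then there are $t\ge0$ and an infinite $B\subset A$ with $S_{f_1}(B)+t\subset A$.
\item[(2)] Suppose that $\alpha_0n+\sum_\ell\alpha_\ell f_\ell(n)$ oscillates locally along $\Phi$ for all $(\alpha_0,\dots,\alpha_k)\in\R^{k+1}\setminus\Z^{k+1}$. Then there is an infinite $B\subset\N$ with $\bigcup_\ell S_{f_\ell}(B)\subset A$. There are also $t\ge0$ and an infinite $B'\subset\N$ with $B'\cup\bigcup_\ell S_{f_\ell}(B')\subset A-t$.
\end{enumerate}
\end{theorem}

Fix $A$, $\Phi$ and $f_1,\dots,f_k$ as in the theorem until the end of Section~\ref{sec:proof}. Let $T_0$ be the left shift on $X_0=\{0,1\}^\Z$ and let $a_0=1_A\in X_0$. Pass to a subsequence of $\Phi$ along which $A$ has positive density and the measures $\Avg_{n\in\Phi_N}\delta_{T_0^na_0}$ converge weak$^*$ to an invariant measure $\mu_0$.

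Let $\Lambda\le\T$ be the countable group generated by those $\alpha$ for which $e(\alpha)$ is an eigenvalue of $(X_0,\mu_0,T_0)$. Let $Z=\mathrm{Hom}(\Lambda,\T)$ and let $\theta\in Z$ be the inclusion map. Then $(Z,\theta)$ is a rotation. Its characters are $\chi_\alpha(z)=e(z(\alpha))$ for $\alpha\in\Lambda$, and $\chi_\alpha(\theta)=e(\alpha)$. Put
\[
X=X_0\times Z,\qquad T(\omega,z)=(T_0\omega,z+\theta),\qquad a=(a_0,0),
\]
and let $\pi\colon X\to Z$ be the projection. The set $E=\{(\omega,z):\omega(0)=1\}$ is clopen, and $T^na\in E$ if and only if $n\in A$.

After passing to a further subsequence, the weak$^*$ limit
\begin{equation}\label{eq:lambda}
\lambda=\lim_{N\to\infty}\Avg_{n\in\Phi_N}\delta_{(T^na,\ \varphi(n))},\qquad\text{where }\varphi(n)=\big(f_1(n)\theta,\dots,f_k(n)\theta\big),
\end{equation}
exists on $X\times Z^k$. We write points of this space as $(x,\xi)$. The marginal $\mu$ of $\lambda$ on $X$ is $T$-invariant, projects to $\mu_0$, and has $\mu(E)>0$.

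Call $x\in X$ \define{good for $t$} if, for every neighbourhood $U$ of $x$, there are infinitely many $n\in\N$ with $T^na\in U$ and $T^{f_\ell(n)+t}x\in E$ for all $\ell$.

\begin{lemma}[{cf.\ \cite[Theorem 2.2]{BBt}}]\label{lem:greedy}
Suppose that an open set $V\subset X$ contains a point $x$ that is good for $t$. Then there are $b_1<b_2<\cdots$ in $\N$ such that $T^{b_j}a\in V$ for all $j$, and $b_j+f_\ell(b_i)+t\in A$ for all $i<j$ and all $\ell$.
\end{lemma}

\begin{proof}
Suppose $b_1,\dots,b_{j-1}$ have been chosen with $T^{f_\ell(b_i)+t}x\in E$ for all $i<j$ and all $\ell$. Then
\[
U_j=V\cap\bigcap_{i<j}\bigcap_{\ell=1}^kT^{-f_\ell(b_i)-t}E
\]
is a neighbourhood of $x$. Choose $b_j$, larger than the previous terms, with $T^{b_j}a\in U_j$ and $T^{f_\ell(b_j)+t}x\in E$ for all $\ell$. The first condition gives the required memberships and the second continues the induction.
\end{proof}

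\section{A decomposition without ergodicity}\label{sec:decomp}

Let $\inv$ be the $\sigma$-algebra of $T$-invariant Borel subsets of $X$, and let $\mathcal K$ be the $\sigma$-algebra generated by $\inv$ and $\pi$. Write $\mathcal B$ for the Borel $\sigma$-algebra of $Z$.

If $I\in\inv$ and $\alpha\in\Lambda\setminus\{0\}$, then $1_I\cdot\chi_\alpha\circ\pi$ is multiplied by $e(\alpha)\ne1$ under $T$, so its integral is zero. Hence
\begin{equation}\label{eq:indep}
\text{under $\mu$, the pair $(x,\pi(x))$ has distribution $\mu\otimes\haar$ on $\inv\otimes\mathcal B$.}
\end{equation}
Every $\mathcal K$-measurable function has the form $G(x,\pi(x))$ with $G$ measurable for $\inv\otimes\mathcal B$. Such a $G$ satisfies $G(Tx,z)=G(x,z)$ everywhere.

\begin{lemma}\label{lem:split}
There are an $\inv\otimes\mathcal B$-measurable function $G\colon X\times Z\to[0,1]$ and a weak mixing function $w$ on $(X,\mu,T)$ such that
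\[
1_E(x)=G(x,\pi(x))+w(x).
\]
Moreover, $\overline G(x)=\int G(x,z)\dd\haar(z)$ is the conditional expectation of $1_E$ on $\inv$.
\end{lemma}

\begin{proof}
Regard $1_E$ as an element of $L^2(\mu_0)$ and write $1_E=v+w$, where $v$ lies in the closed span of the eigenfunctions and $w$ is weak mixing. Lift both functions to $X$. This does not change spectral measures, so $w$ remains weak mixing. The functions $1_I\cdot\chi_\alpha\circ\pi$ are eigenfunctions and span a dense subspace of $L^2(\mathcal K)$, so $w\perp L^2(\mathcal K)$.

An eigenfunction lifted from $X_0$ has eigenvalue $e(\alpha)$ with $\alpha\in\Lambda$. It is therefore an invariant function times $\chi_\alpha\circ\pi$. Thus $v\in L^2(\mathcal K)$, and $v$ is the conditional expectation of $1_E$ on $\mathcal K$. This gives $G$, and the last assertion follows from \eqref{eq:indep}.
\end{proof}

The next lemma converts information about short intervals into information conditional on $\inv$.

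\begin{lemma}\label{lem:local}
Let $\psi\colon Z\times Z^k\to\R$ be continuous and put $s(n)=\psi(n\theta,\varphi(n))$. Suppose $\kappa\ge0$ satisfies
\[
\lim_{H\to\infty}\limsup_{N\to\infty}\Avg_{n\in\Phi_N}\Big(\Avg_{h\le H}s(n+h)-\kappa\Big)_+=0.
\]
Then $\int1_I(x)\psi(\pi(x),\xi)\dd\lambda\le\kappa\mu(I)$ for every $I\in\inv$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and a continuous $\rho\colon X\to[0,1]$ with $\|\rho-1_I\|_{L^1(\mu)}<\varepsilon$. Since $I$ is invariant, for every $h$ we have
\[
\lim_{N\to\infty}\Avg_{n\in\Phi_N}\big|\rho(T^{n+h}a)-\rho(T^na)\big|=\|\rho\circ T^h-\rho\|_{L^1(\mu)}<2\varepsilon.
\]
Note that $\pi(T^na)=n\theta$. For every $H$ it follows that
\begin{align*}
\int\rho(x)\psi(\pi(x),\xi)\dd\lambda
&=\lim_{N\to\infty}\Avg_{n\in\Phi_N}\Avg_{h\le H}\rho(T^{n+h}a)\,s(n+h)\\
&\le2\varepsilon\|\psi\|_\infty+\limsup_{N\to\infty}\Avg_{n\in\Phi_N}\rho(T^na)\Avg_{h\le H}s(n+h)\\
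&\le2\varepsilon\|\psi\|_\infty+\kappa\int\rho\dd\mu+\limsup_{N\to\infty}\Avg_{n\in\Phi_N}\Big(\Avg_{h\le H}s(n+h)-\kappa\Big)_+.
\end{align*}
Let $H\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:marginals}
\begin{enumerate}
\item[(1)] If $n+f_\ell(n)$ is locally spread with constant $C$, then under $\lambda$ the distribution of $(x,\pi(x)+\xi_\ell)$ on $\inv\otimes\mathcal B$ is at most $C\,\mu\otimes\haar$.
\item[(2)] If the hypothesis of Theorem~\ref{thm:criterion}(2) holds, then under $\lambda$ the distribution of $(x,\pi(x),\xi)$ on $\inv\otimes\mathcal B^{\otimes(k+1)}$ is $\mu\otimes\haar^{k+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{lem:local} to $\psi(z,\xi)=\psi_0(z+\xi_\ell)$, with $\psi_0\ge0$ continuous and $\kappa=C\int\psi_0\dd\haar$. By regularity of Borel measures on $Z$ this gives the inequality on measurable rectangles, and the monotone class theorem extends it to $\inv\otimes\mathcal B$.

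For (2), apply the lemma with $\kappa=0$ to $\pm\operatorname{Re}\chi$ and $\pm\operatorname{Im}\chi$, where $\chi$ is a non-trivial character of $Z^{k+1}$. We get $\int1_I(x)\chi(\pi(x),\xi)\dd\lambda=0$ for all $I\in\inv$, which is the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:proof}

The existence of good points can be read off from the structured part $G$.

\begin{theorem}\label{thm:good}
Suppose that $n+f_\ell(n)$ is locally spread along $\Phi$ for every $\ell$. Let $V\subset X$ be open and let $t\in\Z$. If
\begin{equation}\label{eq:positive}
\int1_V(x)\prod_{\ell=1}^kG\big(x,\pi(x)+\xi_\ell+t\theta\big)\dd\lambda(x,\xi)>0,
\end{equation}
then $V$ contains a point that is good for $t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion} assuming Theorem~\ref{thm:good}]
In both parts each $n+f_\ell(n)$ is locally spread; in part (2) this follows from \eqref{eq:osc-spread}. By Lemma~\ref{lem:greedy} it suffices to verify \eqref{eq:positive} for suitable $V$ and $t$.

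For (1) take $V=E$. If $\overline G(x)>0$ then, by ergodicity of the rotation, almost every $z$ satisfies $G(x,z+t\theta)>0$ for some $t\ge0$. Hence
\[
\big\{(x,z):\overline G(x)>0\text{ and }G(x,z+t\theta)=0\text{ for all }t\ge0\big\}
\]
is a $\mu\otimes\haar$-null set in $\inv\otimes\mathcal B$. Also $\overline G>0$ almost everywhere on $E$. By Corollary~\ref{cor:marginals}(1), for $\lambda$-almost every $(x,\xi)$ with $x\in E$ there is $t\ge0$ with $G(x,\pi(x)+\xi_1+t\theta)>0$. As $\mu(E)>0$, some $t$ satisfies \eqref{eq:positive}.

For the first assertion of (2) take $V=X$ and $t=0$. By Corollary~\ref{cor:marginals}(2) the integral in \eqref{eq:positive} equals $\int\overline G^{\,k}\dd\mu\ge\mu(E)^k>0$.

For the second assertion take $V=T^{-t}E$ and put $K(x,z,\xi)=\prod_\ell G(x,z+\xi_\ell)$. By Lemma~\ref{lem:split} and Corollary~\ref{cor:marginals}(2), the integral in \eqref{eq:positive} equals
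\[
\int\overline G^{\,k+1}\dd\mu+\int w(T^tx)\,K\big(x,\pi(x)+t\theta,\xi\big)\dd\lambda.
\]
The first term is at least $\mu(E)^{k+1}$. It remains to show that the Ces\`aro means in $t$ of the second term tend to zero.

Approximate $K$ in $L^1(\mu\otimes\haar^{k+1})$ by a linear combination of functions $1_I(x)\chi_\alpha(z)\chi(\xi)$, where $I\in\inv$ and $\chi$ is a character of $Z^k$. Since $|w|\le1$, Corollary~\ref{cor:marginals}(2) shows that the resulting error is small uniformly in $t$. Each such function contributes to the mean over $t\le L$ at most
\[
\Big\|\Avg_{t\le L}e(t\alpha)\,w\circ T^t\Big\|_{L^1(\mu)}.
\]
This tends to zero by the mean ergodic theorem, because $w$ is weak mixing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:good}}

We use several times that translation by $Z$ is continuous on $L^1(\haar)$ and on $L^1(\mu\otimes\haar)$. Li and Su \cite{LiSu} also use continuity of translation to avoid working with continuous eigenfunctions, in their treatment of $B_1+\dots+B_k$.

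\begin{proof}[Proof of Theorem~\ref{thm:good}]
Write $G_1(x,z)=G(x,z+t\theta)$ and suppose that no point of $V$ is good for $t$. For $U$ in a countable base of open sets and $r\in\N$, define the Borel set
\[
F_{U,r}=\Big\{x\in U:\ \prod_{\ell=1}^k1_E(T^{f_\ell(n)+t}x)=0\text{ for all }n\ge r\text{ with }T^na\in U\Big\}.
\]
These countably many sets cover $V$. By \eqref{eq:positive}, one of them, say $F=F_{U,r}$, satisfies
\begin{equation}\label{eq:F}
\int1_F(x)\prod_{\ell=1}^kG_1\big(x,\pi(x)+\xi_\ell\big)\dd\lambda>0.
\end{equation}
Write the conditional expectation of $1_F$ on $\mathcal K$ as $G_0(x,\pi(x))$, where $G_0\colon X\times Z\to[0,1]$ is $\inv\otimes\mathcal B$-measurable. For $\xi\in Z^k$ put
\[
\Psi_x(\xi)=\int G_0(x,z)\prod_{\ell=1}^kG_1(x,z+\xi_\ell)\dd\haar(z),\qquad\Psi(\xi)=\int\Psi_x(\xi)\dd\mu(x).
\]
The functions $\Psi_x$ and $\Psi$ are non-negative and continuous on $Z^k$.

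We first show that $\Psi(\xi)=0$ for $\lambda$-almost every $(x,\xi)\in U\times Z^k$. Consider
\[
p(n)=\int1_F(x)\prod_{\ell=1}^k1_E(T^{f_\ell(n)+t}x)\dd\mu(x)
\]
and expand each $1_E$ using Lemma~\ref{lem:split}. The term that contains no $w$ is
\[
\int1_F(x)\prod_{\ell=1}^kG_1\big(x,\pi(x)+f_\ell(n)\theta\big)\dd\mu(x).
\]
Conditioning on $\mathcal K$ and using \eqref{eq:indep}, we see that this equals $\Psi(\varphi(n))$. Every other term contains a weak mixing function, so dispersiveness gives
\[
\lim_{N\to\infty}\Avg_{n\in\Phi_N}\big|p(n)-\Psi(\varphi(n))\big|=0.
\]
By the definition of $F$ we have $p(n)=0$ whenever $n\ge r$ and $T^na\in U$. The function $1_U(x)\Psi(\xi)$ is lower semicontinuous, so \eqref{eq:lambda} yields
\[
\int1_U(x)\Psi(\xi)\dd\lambda\le\liminf_{N\to\infty}\Avg_{n\in\Phi_N}1_U(T^na)\Psi(\varphi(n))=0,
\]
as claimed.

Let $W=\{\xi:\Psi(\xi)=0\}$. For each $\xi\in W$ we have $\Psi_x(\xi)=0$ for $\mu$-almost every $x$. Apply this to a countable dense subset of $W$ and use the continuity of $\Psi_x$. We find that, for $\mu$-almost every $x$, the function $\Psi_x$ vanishes on all of $W$. Together with the previous paragraph, this gives
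\begin{equation}\label{eq:vanish}
\int1_U(x)\Psi_x(\xi)\dd\lambda(x,\xi)=0.
\end{equation}

For $s\in Z$ define
\[
J(s)=\int1_U(x)\,G_0\big(x,\pi(x)+s\big)\prod_{\ell=1}^kG_1\big(x,\pi(x)+\xi_\ell+s\big)\dd\lambda(x,\xi).
\]
By Fubini's theorem and the substitution $z=\pi(x)+s$, equation \eqref{eq:vanish} says that $\int J\dd\haar=0$.

Write $G_i^s(x,z)=G_i(x,z+s)$. By \eqref{eq:indep} and Corollary~\ref{cor:marginals}(1), there is a constant $C$ with
\[
|J(s)-J(s')|\le\|G_0^s-G_0^{s'}\|_{L^1(\mu\otimes\haar)}+kC\,\|G_1^s-G_1^{s'}\|_{L^1(\mu\otimes\haar)}.
\]
Thus $J$ is continuous. It is non-negative with integral zero, so $J(0)=0$. On the other hand, $F\subset U$ and $G_0(x,\pi(x))>0$ for $\mu$-almost every $x\in F$, so \eqref{eq:F} gives $J(0)>0$. This contradiction proves the theorem.
\end{proof}

\section{Local equidistribution of Hardy sequences}\label{sec:hardy}

We use the following two theorems.

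\begin{theorem}[Boshernitzan \cite{Bos}]\label{thm:bos}
Let $g$ be a Hardy field function of at most polynomial growth. If $|g(x)-p(x)|/\log x\to\infty$ for every $p\in\Q[x]$, then $(g(n))$ is equidistributed modulo $1$.
\end{theorem}

\begin{theorem}[Frantzikinakis \cite{Fra}]\label{thm:fra}
Let $c_1,\dots,c_k$ be distinct positive non-integers, let $(Y,\nu,S)$ be a system and let $h_1,\dots,h_k\in L^\infty(\nu)$. Then $\Avg_{n\le N}\prod_\ell h_\ell\circ S^{\fl{n^{c_\ell}}}$ converges in $L^2(\nu)$ to the product of the conditional expectations of the $h_\ell$ on the invariant $\sigma$-algebra.
\end{theorem}

Every element of a Hardy field has a limit in $[-\infty,\infty]$, so l'H\^opital's rule gives the following facts about a Hardy field function $g$.
\begin{itemize}
\item If $g\prec x$ then $g'\to0$.
\item If $x^d\prec g\prec x^{d+1}$ with $d\ge1$, then $x^{d-j}\prec g^{(j)}\prec x^{d+1-j}$ for $j\le d$, and $g^{(d+1)}\to0$.
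\item The functions $g(x)/(x\log x)$, $g'(x)/\log x$ and $xg''(x)$ have the same limit.
\end{itemize}
The values of $g$ on a bounded interval play no role below and may be assigned arbitrarily.

\subsection{Three lemmas}

\begin{lemma}\label{lem:osc}
Let $P$ be a real polynomial and let $g$ be a Hardy field function.
\begin{enumerate}
\item[(1)] Suppose that $g^{(d+1)}\to0$ for some $d\ge0$, and that $P$ has an irrational coefficient in a degree greater than $d$. Then $P+g$ oscillates locally along every $\Phi$.
\item[(2)] Suppose that $x^d\prec g\prec x^{d+1}$ for some $d\ge1$, and that $g\prec x\log x$ fails. Then $P+g$ oscillates locally along $\Phi_N=\{1,\dots,N\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $H$. By Taylor's theorem, as $n\to\infty$ the function $h\mapsto g(n+h)$ on $\{1,\dots,H\}$ is within $o(1)$ of a polynomial of degree at most $d$. So it suffices to show that
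\[
\Avg_{h\le H}e\big(P(n+h)+R(h)\big)\to0\qquad(H\to\infty)
\]
uniformly in $n$ and in polynomials $R$ of degree at most $d$. Let $j>d$ be the largest degree in which $P$ has an irrational coefficient, call this coefficient $\eta$, and let $Q$ be a common denominator of the higher coefficients. On a progression $h=h_0+Qs$ the phase agrees modulo $1$ with a polynomial in $s$ of degree $j$ and leading coefficient $\eta Q^j$. Weyl averages with a fixed irrational leading coefficient tend to zero uniformly in the other coefficients, which proves (1).

(2) Put $v=P+g$ and
\[
\tau(h)=\limsup_{N\to\infty}\Big|\Avg_{n\le N}e\big(v(n+h)-v(n)\big)\Big|.
\]
By the Cauchy--Schwarz inequality it suffices to prove that $\tau(h)\to0$ as $h\to\infty$. For fixed $h\ge1$, Taylor's theorem gives
\[
v(x+h)-v(x)=R_h(x)+g_h(x)+o(1),\qquad g_h=\sum_{j=1}^d\frac{h^j}{j!}g^{(j)}\sim hg',
\]
where $R_h(x)=P(x+h)-P(x)$.

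Suppose that $|g'(x)|/\log x\to\infty$. Since $x^{d-1}\prec g_h\prec x^d$, every real polynomial $p$ satisfies $|p+g_h|\ge|g_h|/2$ for large $x$. Theorem~\ref{thm:bos} therefore applies to $R_h+g_h$, and $\tau(h)=0$.

Otherwise $d=1$ and $xg''(x)\to\kappa$ for some real $\kappa\ne0$. In this case $g_h=hg'$ has increments tending to zero. The averages of $e(R_h(n))$ over long intervals converge to a number $M_h$, uniformly in the position of the interval. Indeed, either this sequence is periodic or the proof of (1) applies to it. Splitting $\{1,\dots,N\}$ into long blocks of fixed length, we obtain
\[
\Avg_{n\le N}e\big(R_h(n)+hg'(n)\big)=M_h\int_0^1e\big(hg'(Ny)\big)\dd y+o(1).
\]
For each $y\in(0,1]$ we have $g'(Ny)-g'(N)\to\kappa\log y$. Hence
\[
\tau(h)\le\Big|\int_0^1e(h\kappa\log y)\dd y\Big|=\frac1{|1+2\pi ih\kappa|}\to0.\qedhere
\]
\end{proof}

The other two lemmas deal with integer parts.

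\begin{lemma}\label{lem:floor}
Let $v_0,\dots,v_k\colon\N\to\R$ and $\alpha_1,\dots,\alpha_k\in\R$. Suppose that each of $v_1,\dots,v_k$ is equidistributed modulo $1$ along $\Phi$, and that $v_0+\sum_\ell(\alpha_\ell+j_\ell)v_\ell$ oscillates locally along $\Phi$ for all $j_1,\dots,j_k\in\Z$. Then $v_0+\sum_\ell\alpha_\ell\fl{v_\ell}$ oscillates locally along $\Phi$.
\end{lemma}

\begin{proof}
We have $e(\alpha_\ell\fl y)=e(\alpha_\ell y)\rho_\ell(y)$, where $\rho_\ell(y)=e(-\alpha_\ell\{y\})$ is $1$-periodic and Riemann integrable. Let $p_\ell$ be a Fej\'er mean of $\rho_\ell$ with $\int_0^1|\rho_\ell-p_\ell|<\varepsilon$, so that $|p_\ell|\le1$. By equidistribution, replacing every $\rho_\ell$ by $p_\ell$ changes the $\limsup$ in the definition of local oscillation by at most $k\varepsilon$, for every $H$. After this replacement we have a finite linear combination of the sequences $e(v_0+\sum_\ell(\alpha_\ell+j_\ell)v_\ell)$, to which the hypothesis applies.
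\end{proof}

\begin{lemma}\label{lem:disp}
Let $f\colon\N\to\R$ satisfy $\Avg_{n\in\Phi_N}e(\beta f(n))\to0$ for all but countably many $\beta\in\R$. Then $\fl f$ is dispersive along $\Phi$.
\end{lemma}

\begin{proof}
Let $h_1$ be weak mixing. By the spectral theorem there is a non-atomic complex measure $\sigma$ on $[0,1)$ such that $\int h_0\cdot h_1\circ S^m\dd\nu=\widehat\sigma(m)$ for $m\in\Z$. Here $\widehat\sigma(y)=\int e(y\alpha)\dd\sigma(\alpha)$ is defined for all real $y$. For each $s\in\R$,
\[
\Avg_{n\in\Phi_N}|\widehat\sigma(f(n)-s)|^2\le\iint\Big|\Avg_{n\in\Phi_N}e\big((\alpha-\alpha')f(n)\big)\Big|\dd|\sigma|(\alpha)\dd|\sigma|(\alpha')\to0
\]
by dominated convergence. The function $\widehat\sigma$ is Lipschitz with constant $2\pi\|\sigma\|$, so for every $L\in\N$
\[
|\widehat\sigma(\fl{f(n)})|\le\frac{2\pi\|\sigma\|}L+\sum_{j=0}^{L}|\widehat\sigma(f(n)-j/L)|.
\]
Average over $n\in\Phi_N$, let $N\to\infty$, and then let $L\to\infty$.
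\end{proof}

\subsection{Proofs of the positive results}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
We apply Theorem~\ref{thm:criterion}(2) with $\Phi_N=\{1,\dots,N\}$ and $f_\ell(n)=\fl{n^{c_\ell}}$.

If $h$ is weak mixing on $(Y,\nu,S)$, then $h\otimes\overline h$ has zero conditional expectation on the $S\times S$-invariant sets. Applying Theorem~\ref{thm:fra} to the product system and the functions $h_\ell\otimes\overline{h_\ell}$, we get
\[
\Avg_{n\le N}\Big|\int h_0\prod_{\ell=1}^kh_\ell\circ S^{f_\ell(n)}\dd\nu\Big|^2\to0
\]
whenever one of $h_1,\dots,h_k$ is weak mixing. So the tuple is dispersive.

By Lemma~\ref{lem:osc}(2), the function $\alpha_0x+\sum_\ell\beta_\ell x^{c_\ell}$ oscillates locally whenever $(\beta_1,\dots,\beta_k)\ne0$. In particular each $n^{c_\ell}$ is equidistributed modulo $1$. If one of $\alpha_1,\dots,\alpha_k$ is not an integer, Lemma~\ref{lem:floor} shows that $\alpha_0n+\sum_\ell\alpha_\ell f_\ell(n)$ oscillates locally. If they are all integers and $\alpha_0\notin\Z$, this sequence is $\alpha_0n$ modulo $1$, which also oscillates locally.
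\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}, sufficiency]
Let $d\ge0$ be the least integer such that $g=f-P\prec x^{d+1}$ for some real polynomial $P$. Moving terms into $g$, we may assume that $P$ has only terms of degree greater than $d$. If $d\ge1$ then $x^d\prec g$, since a finite limit of $g(x)/x^d$ would contradict minimality. We verify the hypotheses of Theorem~\ref{thm:criterion}(1) for $f_1=\fl f$ in three cases. Put $u(n)=n+\fl{f(n)}=\fl{n+f(n)}$.

\emph{Case 1: $d=0$ and $P(x)=sx$, with $\Phi$ arbitrary.} Here $s\ge\delta>0$. By Lemma~\ref{lem:osc}(1), $\beta f$ oscillates locally whenever $\beta s\notin\Q$, so $\fl f$ is dispersive by Lemma~\ref{lem:disp}. Since $f'\to s$, there is $C\in\N$ with $1\le u(n+1)-u(n)\le C$ for large $n$. For such $n$ and continuous $\psi\ge0$,
\[
\Avg_{h\le H}\psi\big(u(n+h)\theta\big)\le C\Avg_{m\le CH}\psi\big(u(n)\theta+m\theta\big).
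\]
The right side tends to $C\int\psi\dd\haar$ uniformly in $n$, so $u$ is locally spread.

\emph{Case 2: the coefficients of $x+P(x)$ in degrees greater than $d$ are not all rational multiples of one real number, with $\Phi$ arbitrary.} For every $\beta\ne0$, the polynomial $\beta(x+P)$ has an irrational coefficient in a degree greater than $d$. So $\beta(x+f)$ oscillates locally by Lemma~\ref{lem:osc}(1). In particular $n+f(n)$ is equidistributed modulo $1$ along $\Phi$. By Lemma~\ref{lem:floor} and \eqref{eq:osc-spread}, $u$ is locally spread. Also $P\ne0$, and $\beta f$ oscillates locally whenever $\beta P$ has irrational leading coefficient. So $\fl f$ is dispersive by Lemma~\ref{lem:disp}.

\emph{Case 3: $d\ge1$ and $g\prec x\log x$ fails, with $\Phi_N=\{1,\dots,N\}$.} By Lemma~\ref{lem:osc}(2), both $\beta f$ and $\beta(x+f)$ oscillate locally for all $\beta\ne0$. We conclude as in Case 2.

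In Cases 1 and 2 the function $f$ is therefore Banach regular, and hence density regular. Suppose neither case applies. If $d=0$, then $x+P=cq$ with $c\ne0$ and $q\in\Z[x]$ of degree at least $2$, so (a) holds. If $d\ge1$, then $P=cq$ with $c\in\R$ and $q\in\Z[x]$, so (c) holds. In this last situation either (b) holds, or Case 3 applies and $f$ is density regular.
\end{proof}

\section{The counterexamples}\label{sec:counter}

We defeat each shift $t$ with its own modulus. This is the method of Straus's example (see \cite[Section 2.1]{survey}), which Ackelsberg \cite{Ack} adapted to polynomial patterns. We allow the moduli to be real and the forbidden residues to drift slowly.

\begin{proposition}\label{prop:obstruction}
Let $f\colon\N\to\R$, let $c>0$, and let $q\in\Z[x]$ be zero or of degree at least $2$. Put $v(n)=n+f(n)-cq(n)$. Let $J_1<J_2<\cdots$ be disjoint intervals in $\N$, with lengths tending to infinity, such that
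\begin{equation}\label{eq:flat}
\dist\big(v(n+1)-v(n),\ c\,r!\,\Z\big)\le1/r\qquad\text{for all }n\in J_r.
\end{equation}
Let $I_r$ be the middle third of $J_r$. Then there is $A\subset\N$, with $|A\cap I_r|\ge\frac7{10}|I_r|$ for all $r$, that contains no set $S_f(B)+t$ with $B\subset\N$ infinite and $t\in\Z$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}, necessity, assuming Proposition~\ref{prop:obstruction}]
In (b) and (c), if $cq$ has degree at most $1$ we may replace $(c,q)$ by $(1,0)$. Changing signs if needed, we may thus assume in all three cases that $c$ and $q$ are as in the proposition. Let $v=x+f-cq$. We must find the intervals $J_r$.

Under (a) we have $v'\to0$, so $J_r=[N_r,4N_r]\cap\N$ works when $N_r$ grows quickly enough. The resulting set $A$ has positive upper density.

Under (b) we have $|v'|\to\infty$ and $xv''(x)\to0$. By the intermediate value theorem there are arbitrarily large real $N_r$ with $v'(N_r)\in c\,r!\,\Z$. For $x\in[N_r,5N_r]$,
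\[
|v'(x)-v'(N_r)|\le\log5\cdot\sup_{y\ge N_r}|yv''(y)|.
\]
So $J_r=[N_r,4N_r]\cap\N$ works for large $N_r$, and again $A$ has positive upper density.

Under (c), fix $r$ and put $y(n)=(v(n+1)-v(n))/(c\,r!)$. Write $\Delta$ for the forward difference. By the mean value theorem, $\Delta^{d-1}y\to\pm\infty$ and $\Delta^dy\to0$. Let $\Omega\subset\T^{\N\cup\{0\}}$ be the set of limit points, as $n\to\infty$, of the sequences $(y(n+h)\bmod1)_{h\ge0}$. This set is closed and invariant under the shift. Each of its elements has the form
\[
h\mapsto\sum_{j=0}^{d-1}\eta_j\binom hj\qquad(\eta_j\in\T),
\]
and every value of $\eta_{d-1}$ occurs, because $\Delta^{d-1}y$ tends to $\pm\infty$ with increments tending to zero.

We claim that $0\in\Omega$. This is immediate if $d=1$. If $d\ge2$, the shift acts by $\eta_j\mapsto\eta_j+\eta_{j+1}$ for $j\le d-2$. When $\eta_{d-1}=\eta$ is irrational, this skew product on $\T^{d-1}$ is minimal \cite{Fur}. So $\Omega$ contains $h\mapsto\eta\binom h{d-1}$ for every irrational $\eta$, and the claim follows on letting $\eta\to0$.

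The claim provides arbitrarily long and arbitrarily distant intervals satisfying \eqref{eq:flat}. The resulting set $A$ has positive upper Banach density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
First, the density of $q(\Z)+M\Z$ in $\Z$ can be made arbitrarily small by a choice of $M\in\N$. This is clear if $q=0$. Otherwise $q'$ is non-constant. By the Chebotarev density theorem, the primes $p$ modulo which $q'$ has a root have a divergent sum of reciprocals. If $q'(s)\equiv0\pmod p$, then $q(s+pj)\equiv q(s)\pmod{p^2}$ for all $j$, so $q$ takes at most $p^2-p+1$ values modulo $p^2$. By the Chinese remainder theorem, a product of sufficiently many such $p^2$ is a suitable $M$.

For each $t\in\Z$ we can therefore choose $M_t$ so that the periodic set
\[
D_t=c\big(q(\Z)+M_t\Z\big)\subset\R
\]
has on average fewer than $2^{-|t|}/50$ points per unit length.

By \eqref{eq:flat} there is a function $\gamma$ on $\bigcup_rJ_r$ such that $v(n)-\gamma(n)\in c\,r!\,\Z$ for $n\in J_r$, and $|\gamma(n+1)-\gamma(n)|\le1/r$ when $n,n+1\in J_r$. Put $\zeta(n)=n-\gamma(n)$ and
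\[
R_t=\Big\{n\in\bigcup_rI_r:\dist\big(\zeta(n)-t,\ D_t\big)\le2\Big\}.
\]
The increments of $\zeta$ on $J_r$ lie in $[1-1/r,1+1/r]$. So for $r\ge6$ each point of $D_t$ accounts for at most five elements of $R_t\cap I_r$. Also $\zeta(I_r)$ lies in an interval of length $(1+o(1))|I_r|$. Hence there is $r_t$ with $|R_t\cap I_r|\le2^{-|t|}|I_r|/10$ for all $r\ge r_t$. Define
\[
A=\bigcup_r\Big(I_r\setminus\bigcup_{t:\,r_t\le r}R_t\Big).
\]
Then $|A\cap I_r|\ge\frac7{10}|I_r|$ for all $r$, and $A\cap R_t$ is finite for every $t$.

Suppose that $S_f(B)+t\subset A$ with $B=\{b_1<b_2<\cdots\}$. Since $b_j+\fl{f(b_1)}+t\in\bigcup_rI_r$ for $j>1$, we have $b_j\in\bigcup_rJ_r$ for all large $j$. By compactness of $\R/cM_t\Z$, there is an index $i$ such that $b_i\in J_r$ for some $r\ge M_t$ and
\begin{equation}\label{eq:close}
\dist\big(\zeta(b_j)-\zeta(b_i),\ cM_t\Z\big)\le\tfrac12
\end{equation}
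for infinitely many $j>i$. As $M_t$ divides $r!$,
\begin{equation}\label{eq:inD}
\zeta(b_i)+f(b_i)=cq(b_i)+v(b_i)-\gamma(b_i)\in D_t.
\end{equation}
Let $n_j=b_j+\fl{f(b_i)}+t\in A$. For large $j$, the numbers $n_j$ and $b_j$ lie in the same interval of the sequence $(J_r)$, at a fixed distance from each other. Therefore
\[
\zeta(n_j)-t=\zeta(b_j)+\fl{f(b_i)}+o(1).
\]
Combining this with \eqref{eq:close} and \eqref{eq:inD} gives $\dist(\zeta(n_j)-t,D_t)\le\frac32+o(1)$ for infinitely many $j$. So $A\cap R_t$ is infinite, a contradiction.
\end{proof}

\section{Open questions}\label{sec:questions}

Our proof needs only rotations because the exponents in Theorem~\ref{thm:powers} are distinct. When an exponent is repeated we expect nilsystems of higher step to matter. The first question asks for an infinite form of the theorem of Frantzikinakis and Wierdl \cite{FW}, and the second for an analogue of the density finite sums theorem \cite{DFS}. In both, $c>1$ is not an integer, $k\in\N$, and $A$ has positive upper density.

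\begin{question}
Are there $t\ge0$ and $b_1<b_2<\cdots$ with $b_j+\ell\fl{b_i^c}\in A-t$ for all $i<j$ and $0\le\ell\le k$?
\end{question}

\begin{question}
Are there $t\ge0$ and $b_1<b_2<\cdots$ with $b_j+\sum_{i\in F}\fl{b_i^c}\in A-t$ for all $j$ and all $F\subset\{1,\dots,j-1\}$ with $|F|\le k$?
\end{question}

Finally, the $n$th prime $p_n$ grows like $n\log n$, exactly the threshold that appears in Theorem~\ref{thm:hardy}.

\begin{question}
Is $n\mapsto p_n$ density regular?
\end{question}

\end{document}
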